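\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Vmin}{V_{\min}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}

\title{Subspace stabilizers of semisimple elements of arbitrary order\\ in exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craven showed that a semisimple element of $G_2$, $F_4$, $E_6$ or $E_7$ of order greater than $4$, $18$, $27$ or $75$ respectively stabilizes the same subspaces of the minimal module as some positive-dimensional subgroup. For $E_6$ and $E_7$ his theorem has side conditions, and for $E_7$ it covers only odd orders. We remove all of these conditions, and determine exactly which orders, and which orders modulo the centre, admit exceptions. Modulo the centre the bound $27$ for $E_6$ holds without restriction, but the bound $75$ for $E_7$ fails for even orders, and the correct value is $90$. We also obtain sharp bounds for $E_6$ acting on the sum of its two minimal modules, and for arbitrary subgroups of a maximal torus.
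\end{abstract}

\section{Introduction}

A standard way to show that a finite subgroup of an exceptional algebraic group $G$ does not yield a new maximal subgroup of a finite group of Lie type is to replace it by a positive-dimensional subgroup with the same invariant subspaces on a small module. Following \cite{CrPSL2}, we call an element or subgroup of $G$ a \emph{blueprint} for a module $M$ if it stabilizes the same subspaces of $M$ as some closed positive-dimensional subgroup of $G$.

Liebeck and Seitz \cite{LS} proved that a semisimple element of order greater than a constant $t(G)$ is a blueprint for the adjoint module. This constant is $12$, $68$, $124$, $388$ and $1312$ for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ (see Lawther \cite{Law}). The first four groups have a smaller module, the minimal module $\Vmin$. Craven \cite{Cr} proved that a semisimple element $x$ of order $n$ is a blueprint for $\Vmin$ if $n>4$ for $G_2$, and if $n>18$ for $F_4$ or for real elements of $E_6$. For other elements of $E_6$ he requires either that $n>27$, $6\nmid n$ and $Z(G)\not\leq\langle x\rangle$, or that $n>75$ is odd. For $E_7$ he requires that $n>75$ is odd. These results reappear in \cite[Chapter 5]{CrPSL2} and are summarized in \cite[Chapter 2]{CrMed}, where the bound $75$ is still stated for odd orders.

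Here we settle $E_6$ and $E_7$ for all orders. Throughout, $G$ is simple and simply connected, over an algebraically closed field of characteristic $p\geq 0$.

\begin{thm}\label{thm:main}
Let $G$ be $E_6$ or $E_7$, and let $n$ and $m$ be positive integers with $p\nmid n$. There is a semisimple element of $G$, of order $n$ and of order $m$ modulo $Z(G)$, that is not a blueprint for $\Vmin$, if and only if one of the following holds:
\begin{enumerate}
\item $G=E_6$, $n=m$ and $m\leq 27$;
\item $G=E_6$, $n=3m$ and $m\leq 26$;
\item $G=E_7$, $n\in\{m,2m\}$ and $m\leq 75$ is odd;
\item $G=E_7$, $n=m$ and $m\leq 90$ is even;
\item $G=E_7$, $n=2m$ and $m\leq 66$ is even.
\end{enumerate}
\end{thm}

In particular the parity condition in Craven's bound for $E_7$ cannot simply be dropped, even if orders are measured in the adjoint group. As in \cite{Cr}, write $\mathcal X_M$ for the set of orders of semisimple elements that are not blueprints for $M$. Theorem \ref{thm:main} and Craven's results for $G_2$ and $F_4$ give the following.

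\begin{cor}
A semisimple element of $G_2$, $F_4$, $E_6$ or $E_7$ is a blueprint for $\Vmin$ if its order modulo the centre exceeds $4$, $18$, $27$ or $90$ respectively. Moreover, with multiples of $p$ omitted,
\[ \mathcal X_{\Vmin}=\begin{cases}\{1,\dots,26\}\cup\{27,30,33,\dots,78\}&G=E_6,\\ \{1,\dots,75\}\cup\{76,78,80,\dots,134\}\cup\{138,142,146,150\}&G=E_7.\end{cases}\]
\end{cor}

The graph automorphism of $E_6$ does not preserve $\Vmin$, so for almost simple groups one needs $\Vmin\oplus\Vmin^*$. This module is treated for real elements in \cite[Section 4]{Cr}. We can treat all elements.

\begin{thm}\label{thm:double}
For $G=E_6$, the set $\mathcal X_{\Vmin\oplus\Vmin^*}$ is $\{1,\dots,75\}\cup\{76,78,\dots,90\}$, with multiples of $p$ omitted.
\end{thm}

Our last result allows non-cyclic groups.

\begin{thm}\label{thm:toral}
Let $N=4$, $32$, $96$, $384$ for $G=G_2$, $F_4$, $E_6$, $E_7$ respectively. A subgroup of $G$ that has more than $N$ elements in some maximal torus is a blueprint for $\Vmin$. If $p\nmid N$, then a maximal torus has a subgroup of order $N$ that is not a blueprint for $\Vmin$.
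\end{thm}

As in \cite{LS,Law,Cr}, the problem becomes one about sublattices spanned by differences of weights. In \cite{Cr} these are enumerated by computer, in the weight lattice of a covering group of a maximal-rank subgroup. The exponents listed there bound $n$, but do not determine $m$. We estimate Gram determinants instead. Bounding the index of a sublattice by Hadamard's inequality is classical (see for example \cite{Mar}); to reach the sharp values we combine it with the geometry of the $E_6$ lattice modulo $2$.

The bounds $27$ and $90$, all of the examples, and Theorem \ref{thm:toral} are proved by hand. Three exclusions in Theorem \ref{thm:main} rest on the computations of \cite{Cr}, which are quoted in Proposition \ref{prop:craven}: these are $n=81$ for $E_6$, and, for $E_7$, odd $m$ with $77\leq m\leq 89$, and $n=2m$ with $m$ even and $68\leq m\leq 90$. The second is also used for Theorem \ref{thm:double}.

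Section \ref{sec:theory} contains the reduction to lattices and some determinant estimates. In Section \ref{sec:practice} we prove the upper bounds, construct the examples, and deduce Theorems \ref{thm:main} and \ref{thm:double}. Section \ref{sec:subgroups} proves Theorem \ref{thm:toral}.

\section{Theory}\label{sec:theory}

Let $T$ be a maximal torus of $G$, of dimension $r$, with character lattice $\Lambda$ and root lattice $Q$. Every semisimple element is conjugate into $T$. For a faithful rational module $M$, let $D(M)\subseteq\Lambda$ be the set of differences of weights of $M$. The following criterion underlies both \cite{LS} and \cite{Cr}.

\begin{lem}\label{lem:criterion}
A subgroup $A\leq T$ fails to be a blueprint for $M$ if and only if there are $r$ linearly independent members of $D(M)$ that are trivial on $A$.
\end{lem}
\begin{proof}
Let $S$ be the group of all elements of $G$ that stabilize every $A$-stable subspace. It is closed and contains $A$, so $A$ is a blueprint exactly when $\dim S>0$. An element lies in $S$ if and only if it acts as a scalar on each weight space of $A$. These spaces are $T$-stable, so $S\leq C_G(T)=T$. Hence $S$ is the intersection of the kernels of those members of $D(M)$ that are trivial on $A$.
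\end{proof}

Call a sublattice of $\Lambda$ \emph{$M$-rigid} if it contains $r$ independent members of $D(M)$. For $x\in T$ put $K_x=\{\lambda\in\Lambda:\lambda(x)=1\}$, so that $x$ is not a blueprint if and only if $K_x$ is $M$-rigid. If $x$ has order $n$, and order $m$ modulo $Z(G)$, then $\Lambda/K_x$ and $Q/(Q\cap K_x)$ are cyclic of orders $n$ and $m$. Note that $D(\Vmin)\subseteq Q$.

The \emph{norm} of a vector $v$ is $(v,v)$, and short roots have norm $2$. We write $\Delta(X)$ for the Gram determinant of a list $X$ of independent vectors, and $\det\Lambda'$ for that of a basis of a lattice $\Lambda'$. If $Y'$ is the projection of a list $Y$ orthogonally to $X$, then
\[ \Delta(X,Y)=\Delta(X)\Delta(Y')\leq\Delta(X)\Delta(Y).\]
We use this inequality, due to Hadamard and Fischer, without further comment.

\begin{lem}\label{lem:basis}
Let $\Lambda'$ be $Q$ or $\Lambda$, and let $K$ be a sublattice with $\Lambda'/K$ cyclic of order $N$. Suppose that $v_1,\dots,v_r\in K$ are independent, and that the product of their norms is less than $4N^2\det\Lambda'$. Then they form a basis of $K$, their Gram determinant is $N^2\det\Lambda'$, and their images in $\Lambda'/2\Lambda'$ satisfy at most one non-trivial linear relation.
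\end{lem}
\begin{proof}
The index of their span in $\Lambda'$ is a multiple of $N$ and is less than $2N$, so their span is $K$. The last claim holds because $\Lambda'/(K+2\Lambda')$ has order at most $2$.
\end{proof}

\begin{lem}\label{lem:cs}
Let $v,u_1,\dots,u_d$ be independent vectors of norm $c$, with $d\geq1$ and $(v,u_i)=\pm1$ for all $i$. Suppose that $(u_i,u_j)=\pm1$ for $e$ pairs $i<j$, and that the other pairs are orthogonal. The component of $v$ orthogonal to any subspace containing the $u_i$ has norm at most $c-d^2/(cd+2e)$.
\end{lem}
\begin{proof}
The vector $u=\sum(v,u_i)u_i$ satisfies $(v,u)=d$ and $(u,u)\leq cd+2e$. Project orthogonally to $u$.
\end{proof}

In the next lemma $P_j$, $C_j$ and $K_j$ are the path, cycle and complete graph on $j$ vertices, and $J$ is the all-ones matrix.

\begin{lem}\label{lem:gram}
Let $v_1,\dots,v_j$ be independent vectors of norm $4$, with mutual inner products in $\{0,\pm1\}$ and Gram determinant $\Delta$. Let $H$ be the graph in which two of these vectors are joined when they are orthogonal.
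\begin{enumerate}
\item Suppose that $H$ has no edges. For $j=2,3,4,5$ respectively we have $\Delta=15$, $\Delta\in\{50,54\}$, $\Delta\in\{125,165,189\}$ and $\Delta\leq648$. If $j=4$ and $\Delta=189$, then after changing signs of vectors the Gram matrix is $3I+J$.
\item If $j=6$, and $H$ is triangle-free with all degrees at most $2$, then $\Delta\leq2350$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Change signs so that $(v_1,v_i)=1$ for $i>1$. The cases $j\leq3$ are immediate. For $j=4$ the determinant is $189$, $165$, $165$ or $125$ according as $0$, $1$, $2$ or $3$ of the remaining inner products are negative. For $j=5$, Lemma \ref{lem:cs} gives $\Delta\leq189\cdot24/7=648$.

(ii) Suppose first that $\{v_1,v_2\}$ is a component of $H$. Projected orthogonally to $v_1$ and $v_2$, the other four vectors have norm $7/2$, and their inner products change by at most $1/2$. The graph on these four vectors is a subgraph of $C_4$, so they can be split into two non-orthogonal pairs. Therefore $\Delta\leq16(49/4-1/4)^2=2304$.

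Now suppose that $H$ has no component $K_2$. We first record bounds for five vectors with graph $H'$.
\[\begin{array}{c|cccccc}
H'&5K_1&P_3+2K_1&P_4+K_1&C_4+K_1&P_5&C_5\\\hline
\text{bound}&648&670&684&720&700&726
\end{array}\]
The first entry comes from (i). Four vectors with graph $P_3+K_1$, $P_4$ or $C_4$ have determinant at most $4\cdot54-15=201$, $209$ or $225$. By Lemma \ref{lem:cs}, an additional isolated vertex contributes a factor of at most $10/3$, $36/11$ or $16/5$ respectively, which gives the next three entries. The complement of $P_5$ consists of a triangle and a square sharing an edge. If $s$ and $t$ are the products of the inner products around these two cycles, the determinant is $664+30s-8t+2st\leq700$. For $C_5$ it is $724\pm2$.

If $H$ has an isolated vertex, then deleting it leaves one of these six graphs. In Lemma \ref{lem:cs} we have $d=5$, with $e=5$ for $C_5$ and $e\geq6$ otherwise. Thus $\Delta$ is at most $726\cdot19/6$ or $720\cdot103/32$, and both are less than $2350$.

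Otherwise $H$ is $2P_3$, $P_6$ or $C_6$. In each there is a vertex of degree $2$ whose three non-neighbours induce a $P_3$, and whose deletion leaves $P_3+2K_1$, $P_4+K_1$ or $P_5$. Lemma \ref{lem:cs} with $d=3$ and $e=1$ gives $\Delta\leq700\cdot47/14=2350$.
\end{proof}

\section{Practice}\label{sec:practice}

\subsection{$E_6$ on the minimal module}\label{sec:e6}

Let $G=E_6$, so that $\det Q=3$ and $\det\Lambda=1/3$. We write vectors as $(u;k)$, with $u\in\R^5$ and norm $u\cdot u+\frac34k^2$, and call $k$ the \emph{height}. The $27$ weights of $\Vmin$ are
\[ \lambda_0=(0;\tfrac43),\qquad \mu_{\pm i}=(\pm e_i;-\tfrac23),\qquad \sigma_I=(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12;\tfrac13),\]
where $I\subseteq\{1,\dots,5\}$ has even size and is the set of positions of the minus signs. The non-zero members of $D=D(\Vmin)$ are the $72$ roots and the $270$ vectors of norm $4$ in $Q$. The latter form one orbit under the Weyl group. Up to sign, each of them is $(u;k)$, where $u$ is a signed permutation of
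\[ (2,0,0,0,0)\text{ or }(1,1,1,1,0)\quad(k=0),\qquad (\tfrac32,\tfrac12,\tfrac12,\tfrac12,\tfrac12)\quad(k=1),\qquad (1,0,0,0,0)\quad(k=2).\]
For $k=0,2$ all signed permutations occur. The quadratic form $(v,v)/2$ on $Q/2Q$ is non-degenerate of minus type, so totally singular subspaces have dimension at most $2$. Vectors of norm $4$ have non-zero singular images.

Call two vectors $v\neq\pm v'$ of norm $4$ \emph{twins} if they are congruent modulo $2Q$. In that case $(v\pm v')/2$ are non-zero members of $Q$ whose norms sum to $4$, so they are roots. It follows that the twins of $(2e_i;0)$ are the vectors $(\pm2e_j;0)$ with $j\neq i$. Note also that two orthogonal vectors of shape $(1,1,1,1,0;0)$ have the same support and differ in exactly two signs, so they are twins.

\begin{prop}\label{prop:27}
If $K\leq Q$ is $\Vmin$-rigid and $Q/K$ is cyclic of order $m$, then $m\leq27$.
\end{prop}
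\begin{proof}
Suppose that $m\geq28$. By Lemma \ref{lem:basis}, every independent subset of $K\cap D$ extends to a basis $v_1,\dots,v_6\in D$ of $K$, with at most one relation modulo $2Q$ and with Gram determinant $\Delta=3m^2\geq2352$. Since $2\cdot4^5<2352$, there are no roots in $K$.

\medskip\noindent\emph{Step 1: $K$ contains no twins.} Otherwise we may take $v_1=(2e_1;0)$ and $v_2=(2e_2;0)$. Then $(2e_j;0)\notin K$ for $j\geq3$, as three mutual twins give two independent relations modulo $2Q$. Choose $v_3,\dots,v_6$ of non-negative height. Let $w_3,\dots,w_6$ be their projections orthogonally to $v_1,v_2$, obtained by deleting the first two coordinates, and let $\Delta'$ be their Gram determinant. Then $\Delta'=\Delta/16\geq147$.

A vector $w_i$ of height $0$ has norm at most $3$, and one of height $1$ has norm $3/2$ or $7/2$. At most one has height $2$, because two of the $v_i$ of height $2$ would differ by a root or by some $(\pm2e_j;0)$, and each of these is either outside $K$ or in the span of $v_1,v_2$.

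If $w_i=(u;1)$ and $w_j=(u';1)$ have norm $7/2$, then $u$ and $u'$ are signed permutations of $(\frac32,\frac12,\frac12)$. Hence $4u\cdot u'\in\{\pm1,\pm5,\pm7,\pm9,\pm11\}$, and $|(w_i,w_j)|=|u\cdot u'+\frac34|\geq\frac12$. It follows that any two of the $w_i$ of norm less than $4$ have Gram determinant at most $12$. Since $12\cdot12=4\cdot3\cdot12<147$, we may assume that $w_3=(\pm e_j;2)$ has norm $4$, and that $w_4,w_5,w_6$ have norm $7/2$.

For $(u;1)$ one of these three, its inner product with $w_3$ is the integer $\frac32\pm u_j$. If two of them are orthogonal to $w_3$, then they share the coordinate $\mp\frac32$, so their inner product is at least $\frac52$ and $\Delta'\leq4\cdot6\cdot\frac72=84$. If exactly one is orthogonal to $w_3$, then projecting orthogonally to $w_3$ gives
\[\Delta'\leq4\left(\tfrac72\cdot\tfrac{13}4-\tfrac14\right)\tfrac{13}4<145.\]
If none is, then $\Delta'\leq4(13/4)^3<138$. Each case is a contradiction.

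\medskip\noindent\emph{Step 2: $(v_i,v_j)\in\{0,\pm1\}$ for $i\neq j$.} An inner product $\pm3$ would give a root in $K$. Suppose, after relabelling and changing signs, that $(v_1,v_2)=2$. Then $v_1$, $v_2$ and $v_1-v_2$ have norm $4$, and represent the non-zero elements of a maximal totally singular subspace $U$ of $Q/2Q$. For $i\geq3$ the image of $v_i$ is singular, and is not in $U$ by Step 1, so it is not perpendicular to $U$. Thus the projection of $v_i$ onto the plane of $v_1,v_2$ is a non-zero vector of the dual lattice of $\Z v_1+\Z v_2$, whose minimal norm is $1/3$. This gives $\Delta\leq12(11/3)^4<2170$, a contradiction.

\medskip\noindent\emph{Step 3: the orthogonality graph.} Consider any one basis vector, which we may take to be $(2e_5;0)$. Apart from its twins, the vectors of norm $4$ orthogonal to it are of two kinds:
\[ (\pm1,\pm1,\pm1,\pm1,0;0),\qquad\text{and}\qquad \pm(\pm e_i;2)\text{ with }i\leq4.\]
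Two independent vectors of the first kind are twins or have inner product $\pm2$, and two of the second kind have inner product $\pm2$ or $\pm3$. So the basis contains at most one of each kind. Vectors of different kinds are not orthogonal. Hence the orthogonality graph of the basis is triangle-free with all degrees at most $2$, and Lemma \ref{lem:gram}(ii) gives $\Delta\leq2350$, a final contradiction.
\end{proof}

\subsection{$E_6$ on the minimal module and its dual}

Put $D'=D(\Vmin\oplus\Vmin^*)$. Besides $D$, this contains the vectors $\pm(\lambda+\mu)$ for weights $\lambda,\mu$ of $\Vmin$. They have norm $16/3$ if $\lambda=\mu$, and norm $10/3$ or $4/3$ otherwise. Every weight lies in $D'$, since $\lambda_0=-(\mu_1+\mu_{-1})$. As $|\Lambda:Q|$ is odd, we identify $\Lambda/2\Lambda$ with $Q/2Q$.

\begin{prop}\label{prop:90}
If $K\leq\Lambda$ is $(\Vmin\oplus\Vmin^*)$-rigid and $\Lambda/K$ is cyclic of order $n$, then $n\leq90$.
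\end{prop}
\begin{proof}
Suppose that $n\geq91$. As $\frac{16}3\cdot4^5<\frac43n^2$, Lemma \ref{lem:basis} applies to any six independent members of $K\cap D'$ of which at most one has norm $16/3$.

\medskip\noindent\emph{Case 1: no weight of $\Vmin$ has order $2$ modulo $K$.} If $\lambda$ is a weight and $2\lambda\in K$, then $\lambda\in K\cap D'$. So $K$ has a basis $v_1,\dots,v_6\in D'$ of vectors of norm at most $4$, with Gram determinant $\Delta=n^2/3>2760$. None has norm $2$ or less. Let $s$ of them have norm $10/3$; the others have norm $4$ and lie in $D$. No four of those of norm $4$ are mutually orthogonal, since they would span a totally singular subspace of $Q/2Q$ of dimension at least $3$.

If $s\geq3$ then $\Delta\leq4^3(10/3)^3<2760$, and if $s=2$ then $\Delta\leq15\cdot4^2(10/3)^2<2760$. If $s=0$ then $K\leq Q$, and $n\leq81$ by Proposition \ref{prop:27}. Thus $s=1$, say $v_6$ has norm $10/3$. Put $g=\Delta(v_1,\dots,v_5)$, so that $g\leq15\cdot4^3=960$. If $v_6$ is orthogonal to $v_1,\dots,v_5$, then $n^2=10g$, so $10\mid n$ and $n<100$, which is impossible. Otherwise it has a non-zero integer inner product with one of them, so $\Delta\leq(\frac{10}3-\frac14)g$ and $g>895$.

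Now $12\cdot4^3$ and $54\cdot4^2$ are less than $895$. Hence the mutual inner products of $v_1,\dots,v_5$ lie in $\{0,\pm1\}$, and no three of these vectors are pairwise non-orthogonal. If there are $f$ non-orthogonal pairs, then Lemma \ref{lem:cs} with $e=0$ gives $g\leq4^5(15/16)^f$, so $f\leq2$. As no four of the vectors are mutually orthogonal, there are two such pairs and they are disjoint, say $\{v_1,v_2\}$ and $\{v_3,v_4\}$. Taking inner products with $v_2$ and $v_4$, and using $v_5\notin2Q$, we see that $v_1,v_3,v_5$ are independent modulo $2Q$. They span a totally singular $3$-space, a contradiction.

\medskip\noindent\emph{Case 2: some weight has order $2$ modulo $K$.} We may take it to be $\lambda_0$. Here $n$ is even, so $n\geq92$. If $\lambda$ is another weight with $2\lambda\in K$, then $\lambda$ or $\lambda-\lambda_0$ lies in $K$, because $\Lambda/K$ is cyclic. Hence $K$ has a basis $2\lambda_0,v_1,\dots,v_5$ in which each $v_i\in D'$ has norm at most $4$. Choose it so that the number $a$ of vectors of shape $(1,1,1,1,0;0)$ is minimal. Since $2\lambda_0\in2\Lambda$ accounts for the one permitted relation, $v_1,\dots,v_5$ are independent modulo $2\Lambda$. In particular they include no twins.

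The map $(u;k)\mapsto u$ sends $\Lambda$ onto the lattice $\Z^5\cup(\Z+\frac12)^5$, of covolume $1/2$, with kernel $\Z\lambda_0$. Let $u_i$ be the image of $v_i$, and put $\Delta=\Delta(u_1,\dots,u_5)$. Then
\[ n=4\,|\det(u_1,\dots,u_5)|,\qquad\text{so}\qquad \Delta=n^2/16\geq529.\]
From the list of weights, either $v_i=(u_i;0)$ has norm $4$, or $u_i$ has shape $(\frac32,\frac12,\frac12,\frac12,\frac12)$ and norm $13/4$, or $u_i$ has norm at most $3$.

Two basis vectors of shape $(1,1,1,1,0;0)$ are not orthogonal, as they are not twins. If their inner product were $\pm2$ or $\pm3$, we could replace one by their sum or difference, which is some $(\pm2e_j;0)$ or a root, and so reduce $a$. Thus these $a$ vectors have mutual inner products $\pm1$, and their zeros are in distinct positions. Let $g$ be their Gram determinant, which is described by Lemma \ref{lem:gram}(i).

Suppose that some $u_i$ is $\pm2e_j$. It is the only one of this shape. On deleting the $j$th coordinate, at most one of the other four has norm $4$ and the rest have norm at most $3$. Then $\Delta\leq4\cdot4\cdot3^3<529$. So this does not happen, and the remaining $5-a$ vectors $u_i$ have norm at most $13/4$. They have integer inner products with the first $a$. Therefore the component of each one orthogonal to the first $a$ has norm at most $3$, unless the vector has norm $13/4$ and is itself orthogonal to the first $a$. In that event we call it \emph{exceptional}.

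If $a\leq2$ then $\Delta\leq15(13/4)^3<529$.

If $a=3$ then, since $50(13/4)^2$ and $54\cdot3\cdot13/4$ are both less than $529$, we have $g=54$ and both remaining vectors are exceptional. Their inner product is $c/4$ for an integer $c$, and $n^2=54(169-c^2)$. Thus $18\mid n$ and $92\leq n\leq95$, which is impossible.

If $a=4$ and the last vector is exceptional, then $n^2=52g$, whereas $13\nmid g$. So $\Delta\leq3g$, which forces $g=189$ and $n\leq95$. The Gram matrix of the $u_i$ has entries in $\Z[1/2]$, and after sign changes it has a $4\times4$ block $3I+J$. Its rank modulo $3$ is therefore at most $3$, so $3\mid n$. Thus $6\mid n$ and $92\leq n\leq95$, which is again impossible.

If $a=5$ then the $u_i$ lie in the root lattice $D_5$ and are independent modulo $2D_5$, so they span a sublattice of odd index. Hence $|\det(u_1,\dots,u_5)|\equiv2\bmod4$. As $\Delta\leq648$, this determinant is at most $22$, and $n\leq88$.
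\end{proof}

\subsection{$E_7$}

Let $G=E_7$, so that $\det Q=2$. The weights of $\Vmin$ have norm $3/2$, and two that are neither equal nor opposite have inner product $\pm1/2$. Thus a member of $D(\Vmin)$ either has norm at most $4$ or is twice a weight. Let $z$ be the generator of $Z(G)$, which acts on $\Vmin$ as $-1$.

The kernel in $T$ of a weight $\omega$ of $\Vmin$ is a maximal torus of a simply connected subgroup $E_6$. The restriction of $\Vmin$ to this subgroup is the sum of its minimal module $V_{27}$, the dual $V_{27}^*$, and two trivial modules.

\begin{lem}\label{lem:restrict}
Let $x\in\ker\omega$ have finite order $n$. Then $x$ has order $n$ modulo $Z(G)$. It is a blueprint for $\Vmin$ in $E_7$ if and only if it is a blueprint for $V_{27}\oplus V_{27}^*$ in $E_6$.
\end{lem}
\begin{proof}
Every power of $x$ has $1$ as an eigenvalue, which gives the first claim. Restriction of characters to $\ker\omega$ has kernel $\Z\omega$, and maps $D(\Vmin)$ onto $D'$, since $D'$ contains the weights of $V_{27}$. As $2\omega\in D(\Vmin)$ is trivial on $x$, the members of $D(\Vmin)$ trivial on $x$ have rank one greater than the members of $D'$ trivial on $x$. Now apply Lemma \ref{lem:criterion}.
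\end{proof}

\begin{prop}\label{prop:e7}
If $x\in T$ is not a blueprint for $\Vmin$, then its order $m$ modulo $Z(G)$ is at most $90$.
\end{prop}
\begin{proof}
If $K_x$ does not contain twice a weight of $\Vmin$, then $K_x\cap Q$ contains seven independent vectors of norm at most $4$. So $2m^2\leq4^7$, and $m\leq90$. Otherwise $\omega(x)=\pm1$ for some weight $\omega$. Replacing $x$ by $zx$ changes neither $m$ nor the stable subspaces, so we may assume that $\omega(x)=1$. The result then follows from Lemma \ref{lem:restrict} and Proposition \ref{prop:90}.
\end{proof}

\subsection{Examples}

A homomorphism $h\colon\Lambda\to\Z$ and a primitive $n$th root of unity $\zeta$ determine an element $x=h(\zeta)$ of $T$, by $\lambda(x)=\zeta^{h(\lambda)}$. It has order $n$ if $h$ takes a value prime to $n$, and it is not a blueprint for $M$ if $h$ is divisible by $n$ on $r$ independent members of $D(M)$. In this subsection it is understood that $p\nmid n$.

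\begin{prop}\label{prop:ex6}
Let $G=E_6$. Every pair $(n,m)$ in Theorem \ref{thm:main}(i) and (ii) occurs, and every order listed in Theorem \ref{thm:double} occurs.
\end{prop}
\begin{proof}
In the coordinates of Section \ref{sec:e6}, let $[b_1,\dots,b_5;d]$ denote the linear map $(u;k)\mapsto\frac12b\cdot u+\frac34dk$. Its values on $\lambda_0$, $\mu_{\pm i}$ and $\sigma_I$ are
\[ d,\qquad \tfrac12(\pm b_i-d),\qquad \tfrac14\Big(d+\sum_{i\notin I}b_i-\sum_{i\in I}b_i\Big).\]
It is integral on $\Lambda$ if $b_i\equiv d\bmod2$ for all $i$ and $d+\sum b_i\equiv0\bmod4$, as is the case for all maps below. We use the following members of $D$.
\[\begin{array}{ll}
\rho_1=(1,-1,-1,1,0;0),\qquad&\tau_1=(1,-1,0,1,-1;0),\\
\rho_2=(1,-1,0,-1,1;0),&\tau_2=(0,1,-1,1,-1;0),\\
\rho_3=(0,1,-1,-1,1;0),&\tau_3=(1,1,1,-1,0;0),\\
\rho_4=(1,1,1,0,-1;0),&\tau_4=(-1,0,1,1,-1;0).
\end{array}\]
Each column is independent, as one sees by reducing coordinates modulo $2$. The $\rho_i$ span the kernel of $\phi_w\colon(u;k)\mapsto(u\cdot w,k)$ for $w=(1,3,5,7,9)$, and the $\tau_i$ span it for $w=(1,1,1,3,3)$.

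The map $h_1=[3,9,15,21,27;-43]$ vanishes on the $\rho_i$ and on $\sigma_\emptyset-\mu_{-5}$, which are five independent members of $D$. Its values on the weights are $-43$ and all integers $j\equiv2\bmod3$ with $-28\leq j\leq35$ and $j\neq5$. Hence $h_1(\Lambda)=\Z$ and $h_1(Q)=3\Z$, and the positive values of $h_1$ on $D$ are $3,6,\dots,78$. This gives the pairs $(3m,m)$ for $m\leq26$, and also $(25,25)$ and $(26,26)$. On $D'$ it takes the values $1,\dots,72$, $75$, $78$ and $86$, so these orders occur in Theorem \ref{thm:double}.

The map $h_2=[1,3,5,7,9;-13]$ vanishes on the $\rho_i$ and on $\sigma_\emptyset-\mu_{-4}$. Its values on the weights are $-13$ and $-9,-8,\dots,11$, so it takes the values $1,\dots,24$ on $D$. This gives $(m,m)$ for $m\leq24$.

The remaining cases are in the following table.
\[\begin{array}{lll}
\hline n&h&\text{vectors on which $h$ is divisible by $n$}\\\hline
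27&[-17,1,19,3,-15;1]&\tau_1,\dots,\tau_4,\ \ \sigma_\emptyset-\mu_{-4},\ \ \lambda_0-\mu_4\\
82&[3,9,15,21,27;41]&\rho_1,\dots,\rho_4,\ \ \sigma_{2345}-\mu_5,\ \ 2\lambda_0\\
84&[2,6,10,14,18;42]&\rho_1,\dots,\rho_4,\ \ \sigma_{2345}+\sigma_{1345},\ \ 2\lambda_0\\
88&[8,24,40,56,72;44]&\rho_1,\dots,\rho_4,\ \ (1,0,1,1,1;0),\ \ 2\lambda_0\\
90&[-53,7,67,21,-39;45]&\tau_1,\dots,\tau_4,\ \ \sigma_\emptyset+\mu_4,\ \ 2\lambda_0\\
73,74,76,80&[3,15,27,33,45;-35]&\rho_2,\rho_3,\rho_4,\ \ \sigma_{14}-\mu_{-3},\ \ \sigma_{23}-\mu_{-4},\ \ \delta\\\hline
\end{array}\]
In the last row $\delta$ is $\lambda_0+\sigma_{2345}$, $\mu_4+\mu_5$, $2\sigma_{2345}$ or $2\mu_5$ respectively, so that $h(\delta)=\pm n$. Values prime to $n$ are, row by row,
\[ h(\mu_4-\mu_2)=1,\quad h(\sigma_\emptyset)=29,\quad h(\sigma_\emptyset)=23,\quad h(\sigma_\emptyset)=61,\quad h(\mu_2)=-19,\quad h(\sigma_{23})=1.\]

To check that the six vectors in each row are independent, apply the appropriate $\phi_w$. In the first row the last two vectors map to $(\frac{15}2,1)$ and $(-3,2)$. In the next four rows $2\lambda_0$ maps to $(0,\frac83)$, and the image of the fifth vector has first coordinate $-\frac{41}2$, $-21$, $22$ and $\frac{15}2$ respectively. In the last row the fourth and fifth vectors map to $(\frac{19}2,1)$ and $(\frac{23}2,1)$, and $h$ vanishes on the first five vectors but not on $\delta$.

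The vectors in the first row lie in $D$, and there $h(Q)=\Z$, so this row gives the pair $(27,27)$. The other rows give the remaining orders in Theorem \ref{thm:double}.
\end{proof}

For $E_7$ we use the coordinates of a subgroup of type $A_7$, as in \cite{Cr}. Let $\varepsilon_1,\dots,\varepsilon_8$, with sum zero, be the weights of the natural module for $\SL_8$. The weights of $\Vmin$ are then $\pm(\varepsilon_i+\varepsilon_j)$ for $i<j$.

\begin{prop}\label{prop:ex7}
Let $G=E_7$. Every pair $(n,m)$ in Theorem \ref{thm:main}(iii), (iv) and (v) occurs.
\end{prop}
\begin{proof}
The pairs with $n=m$ come from Proposition \ref{prop:ex6} and Lemma \ref{lem:restrict}. For odd $m$ and $p\neq2$, multiplying by $z$ gives $(2m,m)$. It remains to construct $(4c,2c)$ for $1\leq c\leq33$.

Let $a_1,\dots,a_8$ be one of the three lists below, let $S$ be its sum, which is odd, and define $h(\varepsilon_i+\varepsilon_j)=4(a_i+a_j)-S$.
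\[\begin{array}{ll}
\hline a_1,\dots,a_8&\text{relations}\\\hline
-6,0,1,2,4,5,7,18&0+5=1+4,\quad 1+5=2+4,\quad 0+7=2+5,\\
&2+7=4+5,\quad -6+7=0+1,\quad -6+18=5+7\\\hline
-7,-6,-4,0,1,2,5,14&-7+1=-6+0,\quad -7+2=-6+1,\quad -6+2=-4+0,\\
&-7+5=-4+2,\quad -4+5=0+1,\quad -7+14=2+5\\\hline
-9,0,4,5,7,8,11,13&4+8=5+7,\quad 4+11=7+8,\quad 7+11=5+13,\\
&0+11=4+7,\quad 0+13=5+8,\quad -9+13=0+4\\\hline
\end{array}\]
If the eight entries are regarded as unknowns, then solving the six relations in order determines them up to translation and scaling. Hence $h$ vanishes on six independent members of $D(\Vmin)$.

All values of $h$ on weights are odd, and $h$ takes the value $4$ on a root, so $h(\Lambda)=\Z$ and $h(Q)=2\Z$. For $\zeta$ of order $4c$, the element $h(\zeta)$ therefore has $(n,m)=(4c,2c)$. It is not a blueprint provided that $c$ is a difference of two sums $a_i+a_j$ with $i\neq j$.

For the first list these sums include $-6$, $-4$, $1,\dots,9$ and $12$, which gives all $c\leq16$. The differences $(18+a)-(-6+a')$ with $a,a'\in\{0,1,2,4,5,7\}$ give $17\leq c\leq31$. The second list gives $32=(14+5)-(-7-6)$, and the third gives $33=(11+13)-(-9+0)$.
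\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:double}}

We need the following results, which are parts (v) and (vi) of the main theorem of \cite{Cr}, and the outcome of the computation in \cite[Section 3.4]{Cr}.

\begin{prop}[Craven]\label{prop:craven}\leavevmode
\begin{enumerate}
\item A semisimple element of $E_6$ or $E_7$ of odd order at least $77$ is a blueprint for $\Vmin$.
\item Let $P$ be the weight lattice of $\SL_8$, and let $L$ be a sublattice of finite index spanned by differences of the weights $\pm(\varepsilon_i+\varepsilon_j)$, $i<j$. The exponent of $P/L$ divides either a multiple of $8$ that is at most $264$, or an integer congruent to $4$ modulo $8$ that is at most $300$.
\end{enumerate}
\end{prop}

The existence statements in both theorems are Propositions \ref{prop:ex6} and \ref{prop:ex7}. Conversely, suppose that $x\in T$ has order $n$, has order $m$ modulo $Z(G)$, and is not a blueprint for $\Vmin$.

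If $G=E_6$ then $n\in\{m,3m\}$, and $m\leq27$ by Proposition \ref{prop:27} applied to $K_x\cap Q$. Proposition \ref{prop:craven}(i) excludes $n=81$.

If $G=E_7$ then $n\in\{m,2m\}$, and $m\leq90$ by Proposition \ref{prop:e7}. If $m$ is odd then $x$ or $zx$ has order $m$, so $m\leq75$ by Proposition \ref{prop:craven}(i). Finally, suppose that $m$ is even and $n=2m$, so that $x^m=z\neq1$. The image in $T$ of the diagonal torus of $\SL_8$ is a closed subgroup of dimension $7$, hence is all of $T$. So $x$ is the image of a diagonal matrix $y$. Then $y^m$ acts as $-1$ on the exterior square of the natural module, and so is a scalar of order $4$. The order of $y$ is a multiple of $2m$ that divides $4m$, and $y^{2m}\neq1$, so it is $4m$. Let $L$ be the span of $K_x\cap D(\Vmin)$. Every member of $L$ is trivial on $y$, so $4m$ divides the exponent of $P/L$. As $8\mid4m$, Proposition \ref{prop:craven}(ii) gives $m\leq66$. This proves Theorem \ref{thm:main}.

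If a semisimple element of $E_6$ of order $n$ is not a blueprint for $\Vmin\oplus\Vmin^*$, then $n\leq90$ by Proposition \ref{prop:90}. If $n$ is odd, then $n\leq75$ by Lemma \ref{lem:restrict} and Proposition \ref{prop:craven}(i). This proves Theorem \ref{thm:double}.

\section{From elements to subgroups}\label{sec:subgroups}

Suppose that $A\leq B\leq G$, and that $A$ stabilizes the same subspaces of $M$ as a positive-dimensional subgroup $X$. Then $B$ stabilizes the same subspaces as the closure of $\langle B,X\rangle$, so it too is a blueprint. Thus Theorems \ref{thm:main} and \ref{thm:double} apply to any subgroup containing a semisimple element whose order is not listed there. For the same reason, it is enough to prove Theorem \ref{thm:toral} for subgroups of $T$.

\begin{proof}[Proof of Theorem \ref{thm:toral}]
By Lemma \ref{lem:criterion}, a subgroup of $T$ fails to be a blueprint exactly when it is annihilated by a lattice $L$ spanned by $r$ independent members of $D(\Vmin)$. The annihilator of $L$ in $T$ has order at most $|\Lambda:L|$, with equality if $p$ does not divide this index. So we must show that the largest value of $|\Lambda:L|$ is $N$.

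For $G_2$ and $F_4$ the non-zero weights of $\Vmin$ are the short roots, so members of $D(\Vmin)$ have norm at most $8$. Here $\det\Lambda$ is $3$ and $4$ respectively. Thus $|\Lambda:L|^2$ is at most $8^2/3$ and $8^4/4$, giving the bounds $4$ and $32$. They are attained by $L=2\Lambda$ for $G_2$, and by the span of the doubles of four mutually orthogonal short roots for $F_4$.

For $E_6$, either the six generators of $L$ are mutually orthogonal of norm $4$, or $\det L\leq15\cdot4^4$. The former is impossible because $\det L=3|Q:L|^2$. Hence $|Q:L|\leq35$. Abelian groups of order $33$, $34$ or $35$ are cyclic, so these indices are excluded by Proposition \ref{prop:27}. Therefore $|\Lambda:L|\leq3\cdot32=96$. Equality holds for the span of $(2e_1;0),\dots,(2e_5;0)$ and $(e_1;2)$, which has determinant $3\cdot4^5$.

For $E_7$, suppose that $j$ of the generators are $2\omega_1,\dots,2\omega_j$, for weights $\omega_i$, and that the others have norm at most $4$. The vectors $\sqrt2\,\omega_i$ have norm $3$ and mutual inner products $\pm1$. By Lemma \ref{lem:cs}, their Gram determinant is at most
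\[\prod_{d=0}^{j-1}\frac{2(d+3)}{d+2}=2^j\cdot\frac{j+2}2.\]
Hence
\[2|Q:L|^2=\det L\leq4^{7-j}\cdot4^j\cdot\frac{j+2}2\leq4^7\cdot\frac92=2\cdot192^2,\]
and $|\Lambda:L|\leq384$. Equality holds for the span of the vectors $2(\varepsilon_1+\varepsilon_i)$ with $2\leq i\leq8$, whose Gram matrix $4I+2J$ has determinant $18\cdot4^6=2\cdot192^2$.
\end{proof}

\end{document}
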